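\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\CalB{\mathcal{B}}
\newcommand\CalE{\mathcal{E}}
\newcommand\CalI{\mathcal{I}}
\newcommand\CalK{\mathcal{K}}
\newcommand\bfp{\mathbf{p}}
\newcommand\bfq{\mathbf{q}}
\newcommand\real{\mathbf{R}}
\newcommand\liea{\mathfrak{a}}
\newcommand\lieg{\mathfrak{g}}
\newcommand\lieh{\mathfrak{h}}
\newcommand\so{\mathfrak{so}(3,\real)}
\newcommand\defn[1]{\textbf{\textit{#1}}}
\newcommand\Item[1]{\par\smallskip\noindent{\upshape\textbf{#1}}\ }
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{B\"acklund Transformations to the Wave Equation:\\
A Short Proof of the Anderson--Fels Obstruction}
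\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Anderson and Fels \cite{AF-ex} showed that the Vessiot algebra of a Darboux
integrable Monge-Amp\`ere equation can obstruct the existence of a B\"acklund
transformation to the wave equation. Their result gives a counterexample to
the existence part of Theorem 1 in \cite{CI}. In this article we deduce it
directly from the definition of the Vessiot algebra and the Frobenius theorem.

All objects are real and smooth. A submersion $\bfp:(\CalE,N')\to(\CalI,N)$ of
exterior differential systems (EDS) is an \defn{integrable extension} if
$\CalE$ is generated algebraically by $\bfp^*\CalI$ and the sections of a
complement $J$ to $\bfp^*T^*N$ in $T^*N'$. A \defn{B\"acklund transformation}
is a pair of integrable extensions
\begin{equation}\label{BT}
(\CalI_1,N_1)\ \xleftarrow{\ \ \bfp_1\ \ }\ (\CalB,N)\
\xrightarrow{\ \ \bfp_2\ \ }\ (\CalI_2,N_2).
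\end{equation}
Throughout, $\CalI_1$ is the Monge-Amp\`ere system for the wave equation
$U_{XY}=0$, and $\CalI_2$ is a hyperbolic Monge-Amp\`ere system on a
5-manifold. As in \cite{AF-ex}, the prolongation $\CalI_2^{[1]}$ is assumed to
be Darboux integrable, and the bundles of first integrals of the singular
Pfaffian systems of $\CalI_2$ and $\CalI_2^{[1]}$ are assumed to satisfy
\begin{equation}\label{RV}
\rank\hat V_2^\infty=\rank\check V_2^\infty=1,\qquad
\rank\hat V_{2,[1]}^\infty=\rank\check V_{2,[1]}^\infty=2 .
\end{equation}
Let $\lieg$ be the Vessiot algebra of $\CalI_2^{[1]}$. The main result is
Theorem 7.8 of \cite{AF-ex}.

\begin{ThmA}\leavevmode
\Item{[i]} If there is a B\"acklund transformation \eqref{BT} with
1-dimensional fibres, then $\lieg$ has a 2-dimensional subalgebra. In
particular, there is no such transformation when $\lieg=\so$.
\Item{[ii]} The equation
\begin{equation}\label{SO3}
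u_{xy}=\frac{\sqrt{1-u_x^2}\,\sqrt{1-u_y^2}}{\sin u}
\end{equation}
satisfies the hypotheses on $\CalI_2$ and has $\lieg=\so$. Hence no B\"acklund
transformation with 1-dimensional fibres relates it to the wave equation.
\end{ThmA}

The same argument shows that the transformations which do exist come from
symmetry reduction. This recovers Corollary 7.7 of \cite{AF-ex} and the
conclusion drawn from it there.

\begin{ThmB}
Let \eqref{BT} have 1-dimensional fibres, and let $\CalI_2^{[1]}=\CalK/G_2$ be
the local canonical quotient representation, so that $G_2$ has Lie algebra
$\lieg$. Near each point of an open dense subset of $N^{[1]}$ the following
hold.
\Item{[i]} There are local symmetry groups $H\subset G_1$ of $\CalK$, of
dimensions 2 and 3 and acting freely and transversely, with $H\subset G_2$ and
\[
\CalB^{[1]}=\CalK/H,\qquad \CalI_1^{[1]}=\CalK/G_1 .
\]
The prolongations of $\bfp_1$ and $\bfp_2$ are the orbit projections.
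\Item{[ii]} The systems $\CalB^{[1]}$ and $\CalB$ are Darboux integrable, and
the Vessiot algebra of each is the Lie algebra $\lieh\subset\lieg$ of $H$.
\end{ThmB}

The proof in \cite{AF-ex} first establishes the Darboux integrability of
$\CalB$ and $\CalB^{[1]}$, determines their first integrals, and verifies a
condition called maximal compatibility. It then appeals to the theory developed
in \cite{AF-th} by means of adapted coframes: maximally compatible extensions
induce monomorphisms of Vessiot algebras, they are locally group quotients, and
the Vessiot algebra is unchanged by prolongation. We use none of these results.
Instead we observe that \emph{the fibration $\bfp_2$, pulled back to the
manifold carrying $\CalK$, has an invariant flat connection.} The Vessiot
algebra therefore acts on the 1-parameter family of horizontal sections, and
$\lieh$ is the stabilizer of one of them.

Several ingredients have earlier sources. Lemma \ref{generic} is an unprolonged
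version of Lemma 7.5 in \cite{AF-ex}. The use of Lie algebras generated by
commuting characteristic vector fields goes back to Vessiot \cite{Ves}; see
Eendebak \cite{Een} for a geometric treatment. The description of coverings of
differential equations by Lie algebra actions on a fibre is developed by Igonin
\cite{Igo}. The group $G_1$ is modelled on those used in \cite{AF-pl,AF-ex} to
construct B\"acklund transformations. Equation \eqref{SO3} belongs to the
classical theory \cite{Gou,Ves}, and we claim no novelty for its integration.

Section \ref{prelim} restates the definitions in terms of distributions.
Section \ref{flat} constructs the connection and proves part {\bf[i]} of
Theorem A. Section \ref{quot} proves Theorem B. Section \ref{sphere}, which does
not depend on Section \ref{quot}, proves part {\bf[ii]} of Theorem A using
curves on the sphere.

\section{Preliminaries}\label{prelim}

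\subsection{Extensions and Prolongations of Hyperbolic Systems}\label{hyp}

An EDS $\CalI$ on $N$ is \defn{hyperbolic} \cite{BGH} if it can be written in a
local coframe $\theta^1,\dots,\theta^s,\omega^1,\dots,\omega^4$ as
\begin{equation}\label{cof}
\CalI=\langle\,\theta^i,\ \omega^1\wedge\omega^2,\
\omega^3\wedge\omega^4\,\rangle_{\rm alg}.
\end{equation}
The distribution $C=\{\theta^i=0\}$ is then the direct sum of the
\defn{characteristic planes} $C_+=C\cap\{\omega^3=\omega^4=0\}$ and
$C_-=C\cap\{\omega^1=\omega^2=0\}$, whose annihilators are the singular Pfaffian
systems. These planes are the kernels of the rank 2 forms in $\CalI^2|_C$, so
$\CalI$ determines them up to order. Conversely, $\CalI$ consists of the forms
which vanish on every plane $\ell_+\oplus\ell_-$, where $\ell_\pm\subset C_\pm$
are lines.

\begin{Lemma}\label{ext}
A submersion $\bfp:(\CalE,N')\to(\CalI,N)$ to a hyperbolic system is an
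integrable extension if and only if $\CalE$ is hyperbolic and $\bfp_*$ maps its
characteristic planes isomorphically onto $C_+$ and $C_-$. In this case $\CalI$
equals the reduction $\CalE/\bfp=\{\theta\mid\bfp^*\theta\in\CalE\}$ on the
image of $\bfp$.
\end{Lemma}

\begin{proof}
Each condition says that the pullback of the coframe in \eqref{cof} can be
completed, by adjoining further forms $\theta^i$, to a coframe in which $\CalE$
has the form \eqref{cof}. The last statement follows from the description of
the two ideals by the planes $\ell_+\oplus\ell_-$.
\end{proof}

Let $\pi:N^{[1]}\to N$ be the bundle of planes $\ell_+\oplus\ell_-$, or an open
subset of it which projects onto $N$. The \defn{prolongation} $\CalI^{[1]}$ is
the Pfaffian system whose distribution at $\ell_+\oplus\ell_-$ is
$C^{[1]}=\pi_*^{-1}(\ell_+\oplus\ell_-)$. In fibre coordinates $r,t$ it is
generated by $\theta^i$, $\eta_+=\omega^2-r\omega^1$ and
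$\eta_-=\omega^4-t\omega^3$. Modulo these forms,
\[
d\theta^i\equiv0,\qquad
d\eta_+\equiv\omega^1\wedge(dr+c_+\omega^3),\qquad
d\eta_-\equiv\omega^3\wedge(dt+c_-\omega^1)
\]
for some functions $c_\pm$. Thus $\CalI^{[1]}$ is hyperbolic, $\ker\pi_*$ is
spanned by $\partial_r\in C_+^{[1]}$ and $\partial_t\in C_-^{[1]}$, and
\begin{equation}\label{prol}
\pi_*C_\pm^{[1]}=\ell_\pm\subset C_\pm,\qquad
\pi_*\bigl(C_\pm^{[1]}+[C_\pm^{[1]},C_\pm^{[1]}]\bigr)=C_\pm .
\end{equation}
For an integrable extension $\bfp$, the coframe used in Lemma \ref{ext}
identifies $N'^{[1]}$ with $N'\times_N N^{[1]}$ and shows that the projection
$\bfp^{[1]}$ to $N^{[1]}$ is again an integrable extension.

\subsection{Quotient Representations and the Vessiot Algebra}\label{vess}

Let $M$ be open in a product $M_+\times M_-$. Vector fields and distributions on
the factors are also regarded as living on $M$. If a local Lie group $G$ acts on
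both factors and $\xi$ is in its Lie algebra, we write $\xi_\pm$ for the
generators on $M_\pm$ and put $\xi_M=\xi_++\xi_-$.

A \defn{canonical quotient representation} of a hyperbolic system $(\CalI,N)$
consists of such actions, distributions $D_\pm$ on $M_\pm$, and a submersion
$\bfq:M\to N$, subject to three conditions.
\Item{[Q1]} $G$ preserves $D_\pm$ and acts freely and transversely: if
$\xi\ne0$, then $\xi_\pm$ is nowhere in $D_\pm$.
\Item{[Q2]} $D_\pm$ has no non-constant local first integrals on $M_\pm$.
\Item{[Q3]} $\ker\bfq_*$ is spanned by the $\xi_M$, and $\bfq_*$ maps $D_\pm$
isomorphically onto $C_\pm$.

\smallskip
The Lie algebra of $G$ is the \defn{Vessiot algebra} of $\CalI$. Let $\CalK$ be
the hyperbolic system on $M$ with characteristic planes $D_\pm$. It is a direct
sum of systems on $M_+$ and $M_-$, and $\CalI=\CalK/G$ by Lemma \ref{ext}. Thus
we have the definition of \cite[Section 4.2]{AF-ex}, written in terms of vectors
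instead of forms.

A Darboux integrable system has such a representation near each point
\cite[Theorem 1.4]{AFV}, and the Lie algebra does not depend on the
representation \cite[Section 7.3]{AF-th}. These two facts serve only to give
meaning to the words ``the Vessiot algebra''. Our arguments apply to any given
representation, and for \eqref{SO3} we shall write one down.

By {\bf[Q2]} and {\bf[Q3]}, pullback by $\bfq$ gives a local identification
\begin{equation}\label{FI}
\{\text{first integrals of }C_\mp\}=\{G\text{-invariant functions on }M_\pm\}.
\end{equation}
By {\bf[Q1]} the differentials of these functions span $C_\pm^*$, and those of
the two families are independent. In other words, a system with a canonical
quotient representation is Darboux integrable. For $\CalI_2^{[1]}$, equations
\eqref{RV} and \eqref{FI} give $\dim M_\pm=\dim\lieg+2$. Since
$\dim M-\dim\lieg=7$, we get
\begin{equation}\label{dims}
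\dim\lieg=3,\qquad\dim M_\pm=5 .
\end{equation}

The following remark shortens the verification of {\bf[Q3]}.

\begin{Lemma}\label{split}
Suppose $\CalI$ is hyperbolic and Pfaffian, $D_\pm\neq0$, and $\bfq_*$ maps
$D_+\oplus D_-$ isomorphically onto $C$. Then $\bfq_*D_\pm$ are the
characteristic planes.
\end{Lemma}

\begin{proof}
Vector fields on different factors commute, so the $d\theta^i$, and hence all
2-forms in $\CalI$, vanish on $\bfq_*D_+\times\bfq_*D_-$. A rank 2 form on $C$
with this property has $\bfq_*D_+$ or $\bfq_*D_-$ in its kernel. So each of the
complementary planes $C_\pm$ contains one of the two summands, and equality
holds by dimension.
\end{proof}

\section{The Flat Connection of a B\"acklund Transformation}\label{flat}

Fix a B\"acklund transformation \eqref{BT} with $\dim N=6$. We use coordinates
in which
\[
\CalI_1=\langle\,dU-P\,dX-Q\,dY,\ dX\wedge dP,\ dY\wedge dQ\,\rangle_{\rm alg}
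\]
and regard them as functions on $N$. By Lemma \ref{ext}, $\CalB$ is hyperbolic,
and its characteristic planes $E_\pm$ project isomorphically both to those of
$\CalI_1$ and to those of $\CalI_2$. We call the latter $C_\pm$. Define
integrable distributions on $N$ by
\[
L_+=\{dY=dQ=0\},\qquad L_-=\{dX=dP=0\}.
\]
With the appropriate choice of labels,
\begin{equation}\label{L}
E_\pm\subset L_\pm,\qquad E_\pm\cap L_\mp=0,\qquad\rank(L_+\cap L_-)=2 .
\end{equation}

\begin{Lemma}\label{generic}
On an open dense subset $N_0\subset N$, the map $\bfp_{2*}$ is injective on
$L_+$ and on $L_-$.
\end{Lemma}

\begin{proof}
The condition is open. If the line $\ker\bfp_{2*}$ lay in $L_+$ on an open set,
then $Y$ and $Q$ would descend locally to two independent first integrals of
$C_+$, contrary to \eqref{RV}. The same applies to $L_-$.
\end{proof}

Take a canonical quotient representation $\bfq:M\to N_2^{[1]}$ about a point
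lying over $\bfp_2(N)$. Put $\varphi=\pi\circ\bfq:M\to N_2$ and form the fibre
product
\[
F=\{\,(m,n)\in M\times N\mid\varphi(m)=\bfp_2(n)\,\}.
\]
Both projections of $F$ are submersions, and $F\to M$ has 1-dimensional fibres.

The iterated brackets of sections of $D_\pm$ span a space of locally constant
dimension on an open dense subset of $M_\pm$. By {\bf[Q2]} and the Frobenius
theorem, they span $TM_\pm$ there. Let $F_0$ be the open dense part of $F$ which
lies over these two subsets and over $N_0$. On $F_0$ set
\[
\Delta_\pm=\{\,(v,w)\in TF\mid v\in TM_\pm,\ w\in L_\pm\,\}.
\]

\begin{Lemma}\label{conn}
The distribution $\Delta=\Delta_++\Delta_-$ projects isomorphically onto $TM$
and is integrable.
\end{Lemma}

\begin{proof}
Let $V_\pm$ be a vector field on $M_\pm$ with values in $D_\pm$. By {\bf[Q3]}
and \eqref{prol} we have $\varphi_*V_\pm\in C_\pm$. So $V_\pm$ has a unique lift
$\tilde V_\pm=(V_\pm,W_\pm)$ to $F$ with $W_\pm\in E_\pm$. Let $\liea_\pm$ be
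the Lie algebra generated by these lifts.

Since $TM_\pm$ and $L_\pm$ are integrable, the fields in $\liea_\pm$ take values
in $\Delta_\pm$. Their projections to $M$ span $TM_\pm$, and the projection
$\Delta_\pm\to TM_\pm$ is injective by Lemma \ref{generic}. Hence this
projection is an isomorphism and $\liea_\pm$ spans $\Delta_\pm$.

It remains to show that $[\tilde V_+,\tilde V_-]=0$, for then
$\liea_++\liea_-$ is a Lie algebra which spans $\Delta$. As $[V_+,V_-]=0$, this
bracket has the form $(0,w)$ with $\bfp_{2*}w=0$. For any 1-form $\beta\in\CalB$
we have $\beta(W_\pm)=0$ and $d\beta\in\CalB$, and therefore
\[
\beta(w)=-d\beta(W_+,W_-)=0 .
\]
Thus $w$ lies in $E_+\oplus E_-$, where $\bfp_{2*}$ is injective. So $w=0$.
\end{proof}

Choose any point of $F_0$, and shrink $M$ to a product of connected open sets.
The local leaf of $\Delta$ through this point is then the graph of a map
$\psi:M\to N$ with
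\begin{equation}\label{psi}
\bfp_2\circ\psi=\varphi,\qquad\psi_*TM_\pm\subset L_\pm,\qquad
\psi_*D_\pm\subset E_\pm .
\end{equation}

\begin{Theorem}\label{sub}
The subspace $\lieh=\{\xi\in\lieg\mid\psi_*\xi_M(m)=0\}$ does not depend on
$m\in M$ and is a 2-dimensional subalgebra. At each point,
$\xi\mapsto\psi_*\xi_+=-\psi_*\xi_-$ maps $\lieh$ isomorphically onto
$L_+\cap L_-$.
\end{Theorem}

\begin{proof}
The group $G$ acts on $F$ by $g(m,n)=(gm,n)$, with generators
$\xi_F=(\xi_M,0)$, and it preserves $\Delta$ by the definition of $\Delta_\pm$.
Write $\Delta=\ker dz$ locally. Then $\xi_F(z)$ is a first integral of $\Delta$,
and so is constant on the graph of $\psi$. This constant is zero exactly when
$\xi_F$ is tangent to the graph, that is, when $\psi_*\xi_M=0$. Hence $\lieh$ is
independent of $m$. It is a subalgebra, because tangency to a submanifold is
preserved by brackets. It is also the kernel of a linear form, so
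$\dim\lieh\ge2$ by \eqref{dims}.

For $\xi\in\lieh$ the vector $\psi_*\xi_+=-\psi_*\xi_-$ lies in the plane
$L_+\cap L_-$. Suppose that it vanishes at some point. Then
$\varphi_*\xi_+=0$, so $\bfq_*\xi_+\in\ker\pi_*\subset C^{[1]}$. By {\bf[Q3]},
$\xi_+-\zeta_M\in D_+\oplus D_-$ for some $\zeta\in\lieg$. Condition {\bf[Q1]}
on $M_-$ gives $\zeta=0$, and then on $M_+$ it gives $\xi=0$. Thus $\lieh$
injects into $L_+\cap L_-$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem A, part {\bf[i]}]
The subalgebra is supplied by Theorem \ref{sub}. The algebra
$\so\cong(\real^3,\times)$ has no 2-dimensional subalgebra, since the cross
product of two independent vectors is not in their span.
\end{proof}

\section{B\"acklund Transformations as Quotients}\label{quot}

We now show that $\psi$ also provides the quotient maps. Let $H\subset G$ be the
local subgroup with Lie algebra $\lieh$, let $G_2$ be $G$ acting diagonally, and
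define
\[
\Psi=(\psi,\bfq):M\longrightarrow N\times_{N_2}N_2^{[1]}=N^{[1]} .
\]
The map $(m,n)\mapsto(n,\bfq(m))$ is a submersion of $F$ onto the part of
$N^{[1]}$ over $\bfq(M)$. So, as the representation and the point of $F_0$ vary,
the images of the maps $\Psi$ cover an open dense subset of $N^{[1]}$.

\begin{proof}[Proof of Theorem B]
{\bf Part [i]}: By {\bf[Q3]} and Theorem \ref{sub}, $\ker\Psi_*$ is spanned by
$\lieh_M=\{\xi_M\mid\xi\in\lieh\}$. Since $\dim M=10$ and $\dim N^{[1]}=8$, the
map $\Psi$ is a submersion whose fibres are locally the orbits of $H$.

By \eqref{prol}, the point $\bfq(m)$ is the plane $\varphi_*(D_+\oplus D_-)_m$.
It follows from \eqref{psi} that
\begin{equation}\label{plane}
\Psi(m)=\psi_*(D_+\oplus D_-)_m .
\end{equation}
Thus $\Psi_*$ maps $D_+\oplus D_-$ into the rank 4 distribution of
$\CalB^{[1]}$, and it does so injectively by {\bf[Q1]}. By Lemma \ref{split},
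$\Psi$ is a canonical quotient representation of $\CalB^{[1]}$ with group $H$.
Hence $\CalB^{[1]}=\CalK/H$, and $\bfp_2^{[1]}$ is the orbit projection because
$\bfp_2^{[1]}\circ\Psi=\bfq$.

To find $G_1$, pull the coordinates of $N_1$ back to $M$ by $\bfp_1\circ\psi$.
By \eqref{psi}, $X,P$ are functions on $M_+$ and $Y,Q$ are functions on $M_-$.
If $V$ is a section of $D_+$ on $M_+$ and $V'$ is any vector field on $M_-$,
then
\[
V(V'U)=V'(VU)=V'(P\,V(X))=0 .
\]
By {\bf[Q2]}, $V'U$ is a function on $M_-$. Therefore $U=U_++U_-$ for some
functions $U_\pm$ on $M_\pm$.

For $\xi\in\lieh$ the field $\xi_M$ annihilates all five coordinates. So $\xi_+$
annihilates $X,P,Y,Q$, and $\chi(\xi)=\xi_+(U_+)=-\xi_-(U_-)$ is a constant.
Consequently the linear form $\chi$ vanishes on $[\lieh,\lieh]$. It is non-zero
by Theorem \ref{sub}, because $dU\ne0$ on $L_+\cap L_-$. Let $\zeta$ span the
ideal $\ker\chi$ and put
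\[
\lieg_1=\lieh_M\oplus\real\,\zeta_+ .
\]
This is a 3-dimensional Lie algebra of symmetries of $\CalK$, and its local
group $G_1$ acts freely and transversely by {\bf[Q1]}. The group $G_1$ preserves
$\bfp_1\circ\psi$ and $D_+\oplus D_-$, so by \eqref{plane} it preserves the
submersion $\bfp_1^{[1]}\circ\Psi:M\to N_1^{[1]}$. The fibres of this submersion
have dimension 3 and are therefore locally the orbits of $G_1$. Lemma \ref{ext}
now gives $\CalI_1^{[1]}=\CalK/G_1$, with $\bfp_1^{[1]}$ as the orbit
projection.

\smallskip\noindent
{\bf Part [ii]}: For $\CalB^{[1]}$ this follows from the representation $\Psi$.
We obtain a representation of $\CalB$ by removing one variable from each factor.
By Section \ref{hyp}, $\psi=\pi\circ\Psi$ is a submersion with kernel
$\lieh_M\oplus k_+\oplus k_-$, where $k_\pm\subset D_\pm$ are lines. By
\eqref{L} and \eqref{psi}, $k_+=D_+\cap\{dX=dP=0\}$, which is an $H$-invariant
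line field on $M_+$. Likewise $k_-$ is an $H$-invariant line field on $M_-$.

Let $\bar M_\pm$ be the local leaf spaces of $k_\pm$. Then $\psi$ descends to a
submersion $\bar\psi:\bar M_+\times\bar M_-\to N$ whose fibres are the diagonal
orbits of $H$, and $\bar\psi_*$ is injective on $T\bar M_\pm$ by {\bf[Q1]}. Let
$\bar D_\pm\subset T\bar M_\pm$ be the inverse image of $E_\pm$. By \eqref{prol}
it is the image of $D_\pm+[D_\pm,D_\pm]$, so it does not depend on the point of
the other factor. Now {\bf[Q3]} holds by construction, and {\bf[Q2]} holds
because a first integral of $\bar D_\pm$ pulls back to one of $D_\pm$. As for
{\bf[Q1]}, $\bar D_\pm$ is $H$-invariant because $\bar\psi$ is. For
$0\ne\xi\in\lieh$ the vector $\psi_*\xi_\pm$ is a non-zero element of
$L_+\cap L_-$, so by \eqref{L} it is not in $E_\pm$. Thus $\bar\psi$ is a
canonical quotient representation of $\CalB$ with group $H$.
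\end{proof}

\begin{Example}
For the Liouville equation, in the coordinates of \cite[Example 3.1]{AF-ex}, the
algebra $\lieh_M$ is spanned by the prolongations of $\partial_v-\partial_w$ and
$v\partial_v+w\partial_w$, and $U=\log v_x-\log w_y$. The form $\chi$ takes the
values 0 and 1 on these generators. So $\lieg_1$ is obtained by adjoining
$\partial_v$, and it is the algebra $\Gamma_{G_1}$ chosen in that example.
\end{Example}

\section{An Equation with Vessiot Algebra $\so$}\label{sphere}

The distance between points moving at unit speed along two curves on the unit
sphere satisfies \eqref{SO3}, for a suitable choice of orientations. This gives
the quotient representation.

\begin{proof}[Proof of Theorem A, part {\bf[ii]}]
We work where $|u_x|,|u_y|<1$. The symmetries $u\mapsto-u$ and $u\mapsto u+2\pi$
allow us to assume that $0<u<\pi$.

Let $M_+\cong\real^2\times SO(3)$ be the set of quadruples $(x,\kappa,a,e)$ with
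$a,e\in\real^3$ orthonormal. Let $D_+$ be spanned by $\partial_\kappa$ and the
Frenet field $D_x$ defined by
\[
D_xx=1,\qquad D_x\kappa=0,\qquad D_xa=e,\qquad D_xe=-a+\kappa\,a\times e .
\]
Let $(M_-,D_-)$ be a second copy, with variables $(y,\lambda,b,f)$ and Frenet
field $D_y$. The group $G=SO(3)$ acts freely by rotations and preserves $D_\pm$.
It fixes $x,\kappa,y,\lambda$, so {\bf[Q1]} holds. We have
$D_x=\partial_x+A+\kappa B$, where $A,B$ are two members of the standard basis
of left-invariant fields on $SO(3)$. The brackets $[\partial_\kappa,D_x]=B$,
$[D_x,B]=[A,B]$ and $[B,[A,B]]=A$ show that {\bf[Q2]} holds.

Where $a\ne\pm b$, define $u\in(0,\pi)$ by $\cos u=a\cdot b$ and put
$\nu=a\times b/\sin u$. Let $M$ be the open set on which
$e\cdot\nu>0>f\cdot\nu$. On $M$ there are unique
$\alpha,\beta\in(-\pi/2,\pi/2)$ such that
\[
e=\sin\alpha\,\frac{a\cos u-b}{\sin u}+\cos\alpha\;\nu,\qquad
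f=\sin\beta\,\frac{b\cos u-a}{\sin u}-\cos\beta\;\nu .
\]
The pair $(a,b)$ is determined by $u$ up to a unique rotation, so
$(x,y,u,\alpha,\beta,\kappa,\lambda)$ are coordinates on $M/G$. We have
\begin{gather*}
e\cdot b=-\sin u\sin\alpha,\qquad(a\times e)\cdot b=-\sin u\cos\alpha,\\
f\cdot a=-\sin u\sin\beta,\qquad(b\times f)\cdot a=-\sin u\cos\beta,\\
e\cdot f=-\cos u\sin\alpha\sin\beta-\cos\alpha\cos\beta .
\end{gather*}
Apply $D_x$ and $D_y$ to $\cos u=a\cdot b$, and denote these derivatives by
subscripts. The result is
\begin{equation}\label{jets}
\begin{gathered}
u_x=\sin\alpha,\qquad u_y=\sin\beta,\qquad
u_{xy}=\frac{\cos\alpha\cos\beta}{\sin u},\\
u_{xx}=\kappa\cos\alpha+\cot u\cos^2\alpha,\qquad
u_{yy}=\lambda\cos\beta+\cot u\cos^2\beta .
\end{gathered}
\end{equation}
Hence $\bfq=(x,y,u,u_x,u_y,u_{xx},u_{yy})$ identifies $M/G$ with the 7-manifold
of 2-jets satisfying \eqref{SO3}. The generators
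\[
du-u_x\,dx-u_y\,dy,\qquad du_x-u_{xx}\,dx-u_{xy}\,dy,\qquad
du_y-u_{xy}\,dx-u_{yy}\,dy
\]
of $\CalI_2^{[1]}$ vanish on $D_x,D_y,\partial_\kappa,\partial_\lambda$. So
$\bfq_*$ maps $D_+\oplus D_-$ isomorphically onto $C^{[1]}$, and {\bf[Q3]}
follows from Lemma \ref{split}. Thus $\CalI_2^{[1]}$ is Darboux integrable with
Vessiot algebra $\so$.

By \eqref{FI}, the first integrals of its two characteristic planes are the
functions of $(x,\kappa)$ and the functions of $(y,\lambda)$. By \eqref{jets},
such a function is independent of $u_{xx}$ and $u_{yy}$ exactly when it depends
on $x$ alone or on $y$ alone. This proves \eqref{RV}, and part {\bf[i]} applies.
\end{proof}

\end{document}
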